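# Exact interface spin of a stressed antiferromagnetic heterojunction with an arbitrary profile

Claude

*Autonomous unpublished manuscript*

## Abstract

Heterojunctions of narrow-gap antiferromagnetic semiconductors are studied for arbitrary, mutually independent profiles of the gap, the polarization and the band offset. For uniform antiferromagnetic order and a Fermi level in the bulk gap, the total spin of the interface, including the valence continuum, is found exactly. It is the difference of two bulk constants plus a term fixed by the Fermi circles of the interface bands, although spin is not conserved. With far-band terms it is finite without a cutoff. Interface magnetization therefore needs neither doping nor band inversion. In the symmetric inverted contact, the moment of the undoped interface is opposite to that of the added carriers. For nonuniform antiferromagnetic order we prove the existence of spin-split interface states, solve a second family of contacts exactly, and show that no profile-independent formula holds in general.

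## 1 Introduction

A contact of two semiconductors with gaps of opposite sign carries nondegenerate interface bands [1]. Kantser and Malkova [2] added a strain-induced polarization and a uniform antiferromagnetic order $L$. They took the gap, the polarization and the work function proportional to one function of the coordinate, and found two branches $\epsilon\propto\pm\sqrt{k^2+L^2}$ with opposite mean spins. They concluded that the interface becomes magnetic when the Fermi level enters one of them. This argument needs the special profile, and it omits the spin of the occupied scattering states.

The same authors later considered far-band corrections and a Green function treatment [3]. Further work on interface states has given the massive bands of smooth contacts [4], and has treated quadratic kinetic terms as a perturbation [5].

Boundary magnetization is allowed by symmetry in magnetoelectric antiferromagnets and has been related to bulk multipoles [6]. When a spin component is conserved, the multipole is a difference of Berry phases [7], and the theory of bound charge [8, 9] applies to each spin separately. With spin-orbit coupling, bulk spin multipoles can still be defined [10, 11]. Their connection with the local spin, however, is established for weak inhomogeneity, and Chen, Guo and Xiao [11] point out that a real boundary is rarely of this kind. For domain walls in field theory, Forbes and Zhitnitsky [12] estimated the induced spin by a one-dimensional reduction with degeneracy factors, and Voloshin [13] analysed the response to a magnetic field. To our knowledge, no exact expression has been given for the total spin of a spin-orbit coupled contact of arbitrary profile.

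We derive such an expression, Eq. (16), for the IV-VI model of [2], with the far-band terms kept to all orders. The spin-dependent reduction comes from [2], and the pumping argument adapts the ideas of [9]. The new step is to connect the two spin branches through large in-plane momenta. This determines the spin completely, including the integer that a Berry phase leaves open.

## 2 Model and properties of the bulk semiconductors

We consider one valley, with the trigonal axis $z$ normal to the contact, at zero temperature. Lengths are scaled so that $\hbar v_\perp=\hbar v_\parallel=1$. The Hamiltonian is

$$H=V+\Delta\tau_3+\tau_1\,\vec\sigma\cdot\vec p+\tau_2(E\sigma_z+L)+pB_\parallel p+k^2B_\perp . \tag{1}$$

Here $\vec p=(k_x,k_y,p)$, $p=-i\partial_z$ and $k^2=k_x^2+k_y^2$. The Pauli matrices $\tau$ act on the band index and $\sigma$ on the spin. The functions $\Delta$, $E$ and $V$ are the half-gap, the polarization and the work function. Two models are treated together.

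- In the *Dirac model* of [2], $B_\parallel=B_\perp=0$, and momentum sums are restricted to $k<\Lambda$. The cutoff $\Lambda$ exceeds all Fermi radii.
- In the *far-band model*, each $B$ has the form $\mathrm{diag}(b^c,-b^v)$ with $b^c,b^v\ge\beta>0$, and $\Lambda=\infty$.

All coefficients are bounded functions of $z$ with limits at $+\infty$ and $-\infty$, labelled $r$ and $l$. We also require $B_\parallel'$ to be bounded and to vanish at infinity. The other coefficients may have jumps. The Fermi level $\mu$ lies in the gap of both bulk materials. The essential spectrum at fixed $\vec k$ is the union of the two bulk spectra, so near $\mu$ there are only discrete interface levels.

The unitary matrix $\mathrm{diag}(-i\sigma_z,1)$ commutes with $\sigma_z$. It turns the $\tau_1$ and $\tau_2$ terms of (1) into $(E+W)\tau_1-p\tau_2$, where

$$W=k_y\sigma_x-k_x\sigma_y+L\sigma_z .$$

Until Section 4, $L$ is constant. Then $W$ is conserved and has eigenvalues $sw$, with $s=\pm1$ and $w=\sqrt{k^2+L^2}$. In the branch $s$,

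$$h_s(k)=V+\Delta\tau_3+(E+sw)\tau_1-p\tau_2+pB_\parallel p+k^2B_\perp,\qquad \langle\vec\sigma\rangle=\frac sw\,(k_y,-k_x,L). \tag{2}$$

Only the $z$ component of the spin survives the average over directions of $\vec k$.

In a homogeneous material $h_s=d_0+\vec d\cdot\vec\tau$, where

$$\vec d=(u,-p,m),\qquad u=E+sw,\qquad m=\Delta+b_\perp k^2+b_\parallel p^2,$$

and $b=(b^c+b^v)/2$. The bands are $d_0\pm d$ with $d=|\vec d|$. The Berry phase of the lower band, divided by $2\pi$, is

$$Z_s=\frac1{4\pi}\int\frac{u\,dp}{d(d+m)}=\frac1{4\pi}\int\Big(1-\frac md\Big)\frac{u\,dp}{u^2+p^2}. \tag{3}$$

The second form shows that $|Z|\le\frac12$. It also shows that as $u\to\pm0$, $Z$ tends to $0$ if $m(p=0)>0$ and to $\pm\frac12$ if $m(p=0)<0$.

Let a dot denote the derivative with respect to a parameter $t$. Direct differentiation gives

$$\partial_t\frac{u}{d(d+m)}+\partial_p\frac{p\dot u}{d(d+m)}=\frac{\dot u\,(m-p\,\partial_pm)-u\dot m}{d^3}.$$

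Hence, apart from the unit jump just described,

$$\dot Z=J\equiv\frac1{4\pi}\int dp\,\frac{\dot u\,(m-p\,\partial_pm)-u\dot m}{d^3}. \tag{4}$$

As $k$ varies, the jump can occur only at $w=|E|$. Put $\nu=1$ if $\Delta+b_\perp(E^2-L^2)<0$ and $\nu=0$ otherwise. With $\theta$ the step function,

$$\phi(k)=Z_+-Z_-+\nu\,\theta(|E|-w) \tag{5}$$

is continuous in $k$ and equals $Z_+-Z_-$ at large $k$. To each material we assign the constant

$$F=\frac{L}{2\pi}\int_{|L|}^{\sqrt{\Lambda^2+L^2}}\phi\;dw . \tag{6}$$

It depends on neither $V$ nor $\mu$. In the far-band model the integral converges, because at large $k$

$$|Z|\le\frac{|u|}{8\pi}\int \frac{dp}{m^2}=O(k^{-2}).$$

For $E=0$, both models give

$$F=L\int\frac{d^2k\,dp}{(2\pi)^3}\frac1{d(d+m)},\qquad \frac{\partial F}{\partial\Delta}=-L\int\frac{d^2k\,dp}{(2\pi)^3}\frac1{d^3}. \tag{7}$$

In the Dirac model, (4) gives $2\pi Z=\arg(\Delta+iu)$ for any $E$. Therefore

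$$2\pi\phi=\pi-\sum_\pm\arg(w\pm E+i\Delta). \tag{8}$$

We integrate this and drop a constant common to both materials:

$$F=\frac{L}{4\pi^2}\sum_\pm\mathrm{Im}\Big[\xi_\pm\Big(\ln\frac{\xi_\pm}{\Lambda}-1\Big)\Big]+O(\Lambda^{-1}),\qquad \xi_\pm=|L|\pm E+i\Delta . \tag{9}$$

## 3 Spin of a contact with an arbitrary profile

Let $G=(H-\epsilon)^{-1}$. The projector on all occupied states is the limit as $Y\to\infty$ of

$$P_Y=\frac12-\frac1{2\pi i}\int_{\mu-iY}^{\mu+iY}G\,d\epsilon .$$

Let $\chi_n$ be the indicator of the cell $n\le z<n+1$, and $X$ that of $|z|<N$, with $N$ an integer. The spin per unit area, in units of $\hbar/2$, is

$$S=\int\frac{d^2k}{(2\pi)^2}\,\mathcal S(k),\qquad \mathcal S(k)=\lim_{N\to\infty}\lim_{Y\to\infty}\mathrm{Tr}\,\big[X\,\mathrm{tr}(\sigma_zP_Y)\,X\big]. \tag{10}$$

The matrix trace tr is taken first. The existence of the limits is part of the derivation. By (2), $\mathcal S=(L/w)\,Q(h_+,h_-)$, where

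$$Q(h,h')=\lim_{N\to\infty}\lim_{Y\to\infty}\mathrm{Tr}\,X\,[P_Y(h)-P_Y(h')]\,X$$

is the difference of the particle numbers of two one-dimensional problems.

**Bounds on the Green function.** Let $\epsilon$ run along a contour that avoids the spectrum and coincides with $\mu+iy$ for $|y|\ge1$. Write $\langle y\rangle=1+|y|$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. The following bounds hold for both (1) and (2), uniformly on compact sets of parameters.

Let $j=1$ or $2$ be the order of the differential operator. From $\|G\|\le C/\langle y\rangle$ and $\|HG\|\le C$ we have $\|(|p|^j+\langle y\rangle)G\|\le C$. Thus

$$\|\chi_nG\|_2\le C\Big[\int\frac{dp}{(|p|^j+\langle y\rangle)^2}\Big]^{1/2}\le C\langle y\rangle^{-\gamma}, \tag{11}$$

with $\gamma=\frac12$ in the Dirac model and $\gamma=\frac34$ in the far-band model.

Next we use the Combes–Thomas argument [14]. One has $e^{cz}He^{-cz}=H+A_c$, with $\|A_cG\|\le\frac12$ for small $|c|$. Hence $e^{cz}Ge^{-cz}=G(1+A_cG)^{-1}$, and

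$$\|\chi_nG\chi_{n'}\|_2\le C\langle y\rangle^{-\gamma}e^{-|c||n-n'|}.$$

In the Dirac model this can be improved for $n\ne n'$. For $|y|\ge1$ put $G_0=(-p\tau_2-iy)^{-1}$. The resolvent identity gives

$$\|\chi_n(G-G_0)\|_2\le C\|\chi_nG_0\|_2\|G\|\le C|y|^{-3/2}. \tag{12}$$

The kernel of $G_0$ is bounded by $e^{-|y||z-z'|}$, so $\|\chi_nG\chi_{n'}\|_2\le C/\langle y\rangle$ for $n\ne n'$. We take the geometric mean of this bound and the exponential one. In both models, for some $c>0$,

$$\|\chi_nG\chi_{n'}\|_2\le C\langle y\rangle^{-3/4}e^{-c|n-n'|},\qquad n\neq n'. \tag{13}$$

**Charge transferred by a deformation.** Let $h_t$, $0\le t\le1$, be a piecewise smooth family of operators of the form (2). Assume that $\dot h$ is a bounded matrix function of $z$ with limits at $\pm\infty$, and that it is traceless in the Dirac model. Assume also that $\mu$ stays in both bulk gaps and is not an eigenvalue at $t=0,1$. We show that

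$$Q(h_1,h_0)=\int_0^1(J_r-J_l)\,dt-\mathrm{sf}, \tag{14}$$

where the spectral flow sf is the net number of levels that rise through $\mu$.

First suppose that one contour avoids the spectrum for all $t$. Then $\dot P_Y=(2\pi i)^{-1}\int G\dot hG\,d\epsilon$. Put $a_{nn'}=\mathrm{Tr}\,\chi_nG\chi_{n'}\dot hG\chi_n$, and let $I$ be the set of cells in $X$. The sum of $a_{nn'}$ over $n\in I$ and all $n'$ is $\mathrm{Tr}\,XG\dot hGX$. The sum over $n'\in I$ and all $n$ is $\mathrm{Tr}\,\dot hXG^2X$. Therefore

$$\mathrm{Tr}\,XG\dot hGX=\mathrm{Tr}\,\dot hXG^2X+\sum_{n\in I,\;n'\notin I}(a_{nn'}-a_{n'n}).$$

Since $G^2=\partial_\epsilon G$, the first term contributes

$$\frac Y\pi\,\mathrm{Tr}\,\dot h\,XGG^\dagger X\Big|_{\epsilon=\mu+iY}.$$

In the far-band model this is $O(Y^{-1/2})$ by (11). In the Dirac model, (12) allows us to replace $G$ by $G_0$ with an error $O(Y^{-1})$. The result vanishes, since $G_0G_0^\dagger=(p^2+Y^2)^{-1}$ and $\mathrm{tr}\,\dot h=0$. So the first term drops out as $Y\to\infty$.

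In the remaining sum, $|a_{nn'}|\le C\langle y\rangle^{-3/2}e^{-2c|n-n'|}$ by (13). Both limits can therefore be taken under the sums and integrals, and only cells near $z=\pm N$ contribute.

Shift the origin to $z=N$ and write $G-G_r=G_r(h_r-h)G$. As $N\to\infty$, the coefficients of $h_r-h$ remain bounded and tend to zero pointwise, while $\chi_nG_r$ has a square-integrable kernel. By dominated convergence, $\|\chi_n(G-G_r)\|_2\to0$. The right end of the slab thus contributes a purely bulk quantity:

$$\sum_{n<0\le n'}(a_{nn'}-a_{n'n})=-\int dx\,x\;\mathrm{tr}\big[G_r(x)\dot h_rG_r(-x)\big]=i\int\frac{dp}{2\pi}\,\mathrm{tr}\big[g^2(\partial_ph_r)\,g\,\dot h_r\big].$$

Here $g=(h_r(p)-\epsilon)^{-1}$, and $G_r(z-z')$ is the bulk kernel.

The integral over $\epsilon$ is done by residues. With the band projectors $\Pi_\pm=\frac12(1\pm\vec d\cdot\vec\tau/d)$,

$$\int\frac{d\epsilon}{2\pi i}\,\mathrm{tr}\big[g^2(\partial_ph)g\dot h\big]=\frac{\mathrm{tr}\big[(\Pi_-\partial_ph\,\Pi_+-\Pi_+\partial_ph\,\Pi_-)\dot h\big]}{4d^2}=\frac{i\,\vec d\cdot(\dot{\vec d}\times\partial_p\vec d)}{2d^3}.$$

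For $\vec d=(u,-p,m)$ the triple product equals $u\dot m-\dot u(m-p\,\partial_pm)$. The right end therefore gives $J_r$, and in the same way the left end gives $-J_l$.

If levels cross $\mu$, divide $[0,1]$ into short intervals. On each, bend the contour within $|y|<1$ so that it meets the real axis in the bulk gap, at a point free of levels. The calculation above is unchanged. Two such contours give operators $P_Y$ that differ by the projector on the levels between them, and the trace of this projector over $X$ tends to its rank. Each level that rises through $\mu$ thus removes one particle. This proves (14).

**Connecting the two branches.** Fix a large momentum $K$. In $h_s(K)$, replace $sw\tau_1$ by

$$w(\tau_1\cos\alpha+\tau_3\sin\alpha),\qquad 0\le\alpha\le\pi .$$

These operators join $h_+(K)$ to $h_-(K)$, and none has $\mu$ in its spectrum. In the Dirac model, the square of $w(\tau_1\cos\alpha+\tau_3\sin\alpha)-p\tau_2$ is at least $w^2$, and the other terms are bounded independently of $K$. In the far-band model, $\tau_3$ anticommutes with $\tau_1$ and $\tau_2$, so

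$$\mathrm{Re}\,\langle\tau_3\psi,(h-\mu)\psi\rangle\ge(\beta K^2-C)\|\psi\|^2 .$$

Moreover, $Z$ has no jump along this arc. Where $u=E+w\cos\alpha$ vanishes, $m\ge\Delta+\sqrt{w^2-E^2}>0$.

The same estimates show that no interface band meets $\mu$ at large $k$. The levels near $\mu$ lie on analytic branches in $k$ [15]. No branch can equal $\mu$ identically, because it would then continue to large $k$. Hence there are finitely many Fermi circles.

Let the circle $j$ have radius $k_j$ and belong to the branch $s_j$. Put $\eta_j=+1$ if its band rises through $\mu$ with increasing $k$, $\eta_j=-1$ if it falls, and $\eta_j=0$ if it only touches $\mu$.

Now apply (14) to the path

$$h_-(k)\to h_-(K)\to h_+(K)\to h_+(k),$$

whose first and last parts vary the momentum. Both bulk gaps stay open along it, and $\dot h$ is traceless in the Dirac model. By (4) and (5), $\int J\,dt=\phi(k)$. The first part has spectral flow $\sum\eta_j$ over the circles with $s_j=-1$ and $k_j>k$. The arc has none. The last part has $-\sum\eta_j$ over the circles with $s_j=+1$ and $k_j>k$. For $k\ne k_j$ we obtain

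$$Q\big(h_+(k),h_-(k)\big)=\phi_r(k)-\phi_l(k)+\sum_{k_j>k}s_j\eta_j . \tag{15}$$

Multiplying by $L/w$ and integrating with $k\,dk=w\,dw$ gives the main result. *For constant $L$, any profiles allowed in Section 2, and any Fermi level in the common bulk gap,*

$$\boxed{\;S=F_r-F_l+\frac{L}{2\pi}\sum_js_j\eta_j\Big(\sqrt{k_j^2+L^2}-|L|\Big)\;} \tag{16}$$

*with $F$ defined by (3), (5) and (6).* In ordinary units the right side is divided by $(\hbar v_\perp)^2$.

## 4 Contacts with nonuniform antiferromagnetic order

**Existence of spin-split interface states.** First put $L=0$, and suppose that $\mu$ is not a level at $k=0$. There $h_+=h_-$ and $\phi=\nu$, so (15) becomes

$$\sum_js_j\eta_j=\nu_l-\nu_r . \tag{17}$$

Call the contact inverted if $\Delta+b_\perp E^2$ has opposite signs on its two sides. Then $\sum_j\eta_j$ is odd, which is the familiar parity rule for topological interfaces [4].

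Now switch on an arbitrary profile $\lambda L(z)$, $0\le\lambda\le1$. This perturbation has norm at most $\ell=\sup|L|$. Suppose that $\mu$ is farther than $\ell$ from the bulk bands and from the $k=0$ levels of the nonmagnetic contact.

For every $\lambda$, $\mu$ then remains outside the essential spectrum at all $k$, and outside the whole spectrum at $k=0$. The estimates of Section 3 also exclude it from the spectrum at $k=K$. Under these conditions the spectral flow along $0\le k\le K$ is a homotopy invariant [16], so $\sum_j\eta_j$ remains odd.

*At every such energy, an inverted contact with arbitrary $\Delta(z)$, $E(z)$, $V(z)$ and $L(z)$ has an odd number of interface band crossings.* These states cannot all form spin doublets. The distance $\ell$ cannot be reduced. For $E=V=0$ and constant $L$, the Dirac model has $h_s^2\ge L^2$, so a gap of half-width $\ell$ opens around the zero mode.

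**A second exact family.** Take the Dirac model with $E=0$. The matrix $e^{i\alpha\tau_1/2}$ commutes with $\sigma_z$, $V$ and $\tau_1\vec\sigma\cdot\vec p$ in (1), and it rotates the pair $(\Delta,L)$.

Suppose that the points $(\Delta(z),L(z))$ lie on a straight line, traversed in any manner, and that $V(z)$ is arbitrary. This covers every abrupt contact, every alloy whose parameters are linear in its composition, and an antiferromagnetic domain wall at constant gap. A rotation makes the second coordinate a constant $L'$, and (16) holds in the rotated variables.

By (7),

$$\frac{\partial F}{\partial\Delta'}=-\frac{L'}{4\pi^2}\ln\Big(1+\frac{\Lambda^2}{\Delta'^2+L'^2}\Big),$$

and on the line $-L'd\Delta'=\Delta\,dL-L\,d\Delta$. Hence an interface without Fermi circles has

$$S=\int_l^r\omega,\qquad \omega=\frac1{4\pi^2}\ln\Big(1+\frac{\Lambda^2}{\Delta^2+L^2}\Big)(\Delta\,dL-L\,d\Delta), \tag{18}$$

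where the integral runs along the straight segment. The logarithm in $\omega$ is the one known from the one-loop axial current of a slowly rotating Dirac mass. Equation (18) has no gradient corrections, however abrupt the contact.

**Failure of profile independence for general $L(z)$.** With $x=\Lambda^2/(\Delta^2+L^2)$,

$$d\omega=\frac1{2\pi^2}\Big[\ln(1+x)-\frac{x}{1+x}\Big]\,d\Delta\wedge dL ,$$

and the bracket is positive. Choose three noncollinear points $M_1,M_2,M_3$ within $\Delta_0/2$ of $(\Delta_0,0)$, where $\Delta_0>0$. Put $V=\mu=0$. Every layered structure made of these materials has no spectrum in $|\epsilon|<\Delta_0/2$.

By the resolvent identity and (13), changing the material only at distances at least $D\ge1$ from a cell changes the spin in that cell by $O(e^{-2cD})$. This is uniform for $k<\Lambda$. A homogeneous material has no spin, by (15).

Consequently, as the middle layer of $M_1|M_2|M_3$ becomes thick, the total spin tends to $S(M_1|M_2)+S(M_2|M_3)$. By (18), this differs from $S(M_1|M_3)$ by the flux of $d\omega$ through the triangle, which is nonzero. Two insulating contacts between the same materials can thus have different spins. Some restriction on $L(z)$ is necessary for any formula of the type (16).

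## 5 Conclusions

Compared with the zero-mode solution of [2], Eq. (16) needs no relation between the profiles and includes the far bands exactly. It also counts every occupied state, whether it belongs to the zero mode, to a massive interface band or to the continuum.

When no interface band meets the Fermi level, $S=F_r-F_l$. This value is unchanged by grading, by local strain, or by a gate or Hartree potential, provided the resulting interface is again insulating. The bound charge of a crystal is fixed by the bulk only up to a quantum [9]. Here there is no such ambiguity, because the large momenta of the continuum model fix the integer.

Band inversion is not needed. By (7), $F$ is strictly monotonic in $\Delta$ when $E=0$ and $L\ne0$. Any insulating contact of two such materials that differ only in their gaps is therefore magnetized.

For the contact of [2], $\Delta_{r,l}=\pm\Delta_0$, $E_{r,l}=\pm E_0$ and $V_{r,l}=\pm V_0$. When $|V_0|<\Delta_0$, the band found there is $sw$ times a positive constant, so $s\eta=+1$ for both electrons and holes. Suppose it is the only band at the Fermi level, with carrier density $n=k_F^2/4\pi$. Then (9) and (16) give, up to $O(\Lambda^{-1})$,

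$$S=\frac{L}{2\pi^2}\sum_\pm\mathrm{Im}\Big[\xi_\pm\Big(\ln\frac{\xi_\pm}\Lambda-1\Big)\Big]+\frac L{2\pi}\Big(\sqrt{4\pi n+L^2}-|L|\Big),\qquad \xi_\pm=|L|\pm E_0+i\Delta_0 . \tag{19}$$

The second term is the effect predicted in [2]. The first is present without doping and behaves as $-(L\Delta_0/\pi^2)\ln\Lambda$ at large $\Lambda$. By (8), $\phi_r-\phi_l<0$ at every $k$, so the two contributions have opposite signs. The undoped contact is already magnetized, and light doping of either type reduces its spin.

These results concern the spin of one valley in the mean-field two-band model, at zero temperature and with constant interband velocities. The orbital moment is not included. The constant $F$ receives contributions from large momenta, so its numerical value for a real crystal is only as accurate as the band model. For nonuniform $L$ combined with polarization or far-band terms, we have proved the existence of the interface states but have not obtained their total spin.

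## References

1. B. A. Volkov and O. A. Pankratov, JETP Lett. **42**, 178 (1985).
2. V. G. Kantser and N. M. Malkova, arXiv:cond-mat/9510157; Fiz. Tverd. Tela **39**, No. 7 (1997).
3. V. G. Kantser and N. M. Malkova, Phys. Rev. B **56**, 2004 (1997); N. M. Malkova and V. G. Kantser, J. Phys.: Condens. Matter **9**, 9909 (1997). Both are cited from memory.
4. S. Tchoumakov et al., Phys. Rev. B **96**, 201302 (2017), arXiv:1704.08954.
5. G. Domaine, M. M. Hirschmann and A. P. Schnyder, arXiv:2608.24006.
6. K. D. Belashchenko, Phys. Rev. Lett. **105**, 147204 (2010); N. A. Spaldin, JETP **132**, 493 (2021).
7. C. D. Batista, G. Ortiz and A. A. Aligia, Phys. Rev. Lett. **101**, 077203 (2008); F. Thöle, M. Fechner and N. A. Spaldin, Phys. Rev. B **93**, 195167 (2016).
8. J. Goldstone and F. Wilczek, Phys. Rev. Lett. **47**, 986 (1981).
9. D. J. Thouless, Phys. Rev. B **27**, 6083 (1983); D. Vanderbilt and R. D. King-Smith, Phys. Rev. B **48**, 4442 (1993).
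10. J. W. F. Venderbos, P. Gentile and C. Ortix, arXiv:2512.05862.
11. H. Chen, G.-Y. Guo and D. Xiao, arXiv:2604.03578.
12. M. M. Forbes and A. R. Zhitnitsky, arXiv:hep-ph/0102158.
13. M. B. Voloshin, arXiv:hep-ph/0102239.
14. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
15. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. VII.
16. J. Phillips, Canad. Math. Bull. **39**, 460 (1996).
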